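\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}

\begin{document}

\title[Milnor-Hamm fibrations without blowing away]
{Milnor-Hamm fibrations without blowing away the tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ara\'ujo dos Santos, Ribeiro and
Tib\u ar on the existence of the Milnor-Hamm sphere fibration and on its
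fibre-equivalence with the tube fibration. Both follow from one elementary form
of Ehresmann's lemma. An explicit pair of equations replaces the Milnor vector
field, which, as an example shows, need not exist.
\end{abstract}

\maketitle

\section{Introduction}

A real analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$ may define two local
fibrations: one on a thin tube, by $G$ itself, and one on a small sphere, by
$G/\|G\|$. Since Milnor's book \cite{Mi}, they have been compared by pushing
the tube out to the sphere along a suitable vector field, see e.g.
\cite{CSS, ACT, AR}.

For germs with radial discriminant, Ara\'ujo dos Santos, Ribeiro and Tib\u ar
proved two main results. The sphere fibration exists under two transversality
conditions \cite[Theorem 3.6]{ART2}. When both fibrations exist, their fibres
are isotopic, and they are equivalent over the contractible components of the
base \cite[Theorem 4.6]{ART2}.

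Their existence proof, like the one in \cite{CMSS}, cuts the sphere in two
pieces. One piece is fibred by composing two fibrations\footnote{In \cite{CMSS}
an appendix is devoted to the local triviality of such a composition.}, the
other by Ehresmann's theorem with boundary, and the two are glued. For the
equivalence one projects two gradients on a fibre of $G/\|G\|$ and integrates
their bisector. This flow takes the tube $\|G\|=\eta$ only to the part
$\|G\|>\eta$ of the sphere, which must then be stretched over the rest. A longer
construction of a vector field, on all the fibres of $G/\|G\|$ at once, is
proposed in \cite{CM}.

\medskip

We prove both results, as Theorems \ref{t:exist} and \ref{t:fibre}, with none
of these operations. In the plane with coordinates $(\|x\|^2,\|G\|)$, the tube is
a horizontal open half-line and the sphere is a vertical one. We turn the first
half-line into the second and take inverse images. Ehresmann's lemma, in the form
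of Lemma \ref{l:ehr}, shows that this family is trivial, and this is the required
isotopy onto the whole sphere fibre. The same lemma, applied to
$(G/\|G\|,\|x\|^2)$, gives in a few lines the sphere fibration together with its
independence of the radius. No result of \cite{ART1, ART2} is used.

Lemma \ref{l:ehr} is not new: it is the $\rho$-regularity argument familiar from
fibrations at infinity, see e.g. \cite{DRT}. The map $(G/\|G\|,\|x\|^2)$ is, up to
polar coordinates, the spherefication of \cite{CSS}. Our use of curve selection
is that of \cite[Corollary 3.4]{Mi}, as in \cite{ART2} and in Durfee's uniqueness
theorem for neighbourhoods \cite{Du}. What we have not found elsewhere is the
family of half-lines \eqref{eq:family}.

\medskip

We end with two complements, on which the above proofs do not depend. In
\S\ref{ss:field} we recover the vector field criterion \cite[Theorem 4.3]{ART2}.
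In \S\ref{s:example} we give a polynomial map which satisfies both transversality
conditions and has no Milnor vector field, contrary to the existence statements
in \cite{CSS, CM}. We do not decide the Equivalence Conjecture
\cite[4.4]{ART2}, which asks for equivalence over non-contractible components too.


\section{The tube and the sphere}

\subsection{Germs with radial discriminant}
We use the terminology of \cite{ART1, ART2}. Throughout,
$G:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, is a non-constant analytic germ which is
\emph{nice}: $\im G$ and $G(\Sing G)$ are well-defined subanalytic set germs. Its
discriminant $\Disc G:=\overline{G(\Sing G)}\cup\partial\overline{\im G}$ is assumed
to be \emph{radial}, that is, the germ of a closed cone $\Delta$ with vertex $0$.
Balls are open, and fibres may be empty.

Fix $\e_0>0$ so small that $G$ is analytic near $\overline{B^m_{\e_0}}$ and is a
submersion on $W:=B^m_{\e_0}\m G^{-1}(\Delta)$. We write
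\[
\rho:=\|x\|^2,\qquad g:=\|G\|,\qquad \Sigma:=S^{p-1}_1\m\Delta,\qquad
\Psi:=G/g:W\to\Sigma .
\]
Thus $(\Psi,g)$ is the map $G$ in polar coordinates, $\Psi$ is a submersion, and
its fibres $X_\theta:=\Psi^{-1}(\theta)$ are manifolds. Since $\Delta$ is a cone,
\begin{equation}\label{eq:compact}
\Psi^{-1}(K)\cap\{\rho\le\e^2,\ g\ge c\}\ \text{ is compact}
\end{equation}
for any compact $K\subset\Sigma$, any $\e<\e_0$ and any $c>0$.

\subsection{The two fibrations}
For $0<\e<\e_0$ and $\eta>0$, set
\[
T_{\e,\eta}:=W\cap\{\rho<\e^2,\ g=\eta\},\qquad E_\e:=W\cap\{\rho=\e^2\}.
\]

\begin{definition}
The germ $G$ has a \emph{Milnor-Hamm tube fibration} if
\begin{equation}\label{eq:tube}
(\Psi,g):W\cap\{\rho<\e^2,\ g<\eta_0\}\to\Sigma\times(0,\eta_0)
\end{equation}
is a smooth locally trivial fibration for $0<\eta_0\ll\e\ll1$, independent of
these choices up to diffeomorphism. The \emph{empty tube fibration} is then
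$\Psi:T_{\e,\eta}\to\Sigma$, for $\eta<\eta_0$. The germ has a \emph{Milnor-Hamm
sphere fibration} if $\Psi:E_\e\to\Sigma$ is a smooth locally trivial fibration for
all small $\e$, independent of $\e$ up to diffeomorphism.
\end{definition}

Two fibrations are \emph{equivalent} if there is a diffeomorphism of their total
spaces which commutes with the projections. Two submanifolds are \emph{isotopic}
if a smooth family of embeddings joins the inclusion of the first to a
diffeomorphism onto the second.

\subsection{Regularity conditions}
The \emph{Milnor set} $M(G)$ is the critical set of $(G,\rho)$. With
$V_G:=G^{-1}(0)$, the first condition of \cite{ART2} is the inclusion of germs
\begin{equation}\label{eq:main}
\overline{M(G)\m G^{-1}(\Disc G)}\cap V_G\subset\{0\}.
\end{equation}
The second is that $\Psi$ be \emph{$\rho$-regular}, which means that $(\Psi,\rho)$
is a submersion on $W$ near the origin. Whenever one of them is assumed, we
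shrink $\e_0$ so that it holds in all of $B^m_{\e_0}$.

\subsection{Standard facts}
Besides Sard's theorem, we use only the following.

\begin{itemize}
\item[(F1)] A smooth locally trivial fibration over $Y\times I$, where $I$ is an
open interval, is equivalent to the product of $I$ with its restriction over any
slice $Y\times\{t\}$. Over a contractible manifold, such a fibration is trivial.
This is the homotopy invariance of bundles; for non-compact fibres it follows
e.g. by parallel transport along a complete connection \cite{dH}.

\item[(F2)] Any point in the closure of a semianalytic set is the origin of an
analytic arc which lies in the set for small positive values of the parameter
(Curve Selection Lemma). A bounded subanalytic set $\Gamma\subset\bR^n$ has finitely
many connected components, and $\overline\Gamma\m\Gamma$ is finite if
$\dim\Gamma\le1$. See \cite{BM, DM}.
\end{itemize}


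\section{Existence of the sphere fibration}

\begin{lemma}\label{l:ehr}
Let $f:Z\to P$ be a submersion and let $s:Z\to(0,\infty)$ be smooth. Suppose that,
for every compact $K\subset P$:
\begin{itemize}
\item[(e1)] $f^{-1}(K)\cap\{s\ge c\}$ is compact for all $c>0$;
\item[(e2)] for some $\delta>0$, the map $(f,s)$ is a submersion at all points of
$f^{-1}(K)\cap\{s<\delta\}$.
\end{itemize}
Then $f$ is a smooth locally trivial fibration.
\end{lemma}

\begin{proof}
We work over a coordinate cube $Q=(-1,1)^k$ contained in a compact set $K$. Lift
the coordinate field $\partial_i$ through $f$ on $\{s>\delta/2\}$, lift
$(\partial_i,0)$ through $(f,s)$ on $\{s<\delta\}$, and combine the two by a partition
of unity. Along an integral curve of the resulting lift, $\min(s,\delta/2)$ is
constant. By (e1), its flow $\phi_i$ is therefore defined for as long as the flow of
$\partial_i$ stays in $Q$. Then
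$(b,z)\mapsto\phi_1^{b_1}\circ\cdots\circ\phi_k^{b_k}(z)$ is a trivialisation
$Q\times f^{-1}(0)\to f^{-1}(Q)$; its inverse runs the flows backwards.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{ART2}}]\label{t:exist}
If $G$ satisfies \eqref{eq:main} and $\Psi$ is $\rho$-regular, then $G$ has a
Milnor-Hamm sphere fibration.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:ehr} to the submersion
$f=(\Psi,\rho):W\to\Sigma\times(0,\e_0^2)$ and to $s=g$. Condition (e1) follows from
\eqref{eq:compact}. The critical set of $(f,s)$ is $M(G)\cap W$. By \eqref{eq:main},
the closure of this set meets any shell $\{a\le\rho\le b\}$, $0<a\le b<\e_0^2$, in a
compact set disjoint from $V_G$. There $g$ has a positive lower bound, which gives
(e2). So $f$ is locally trivial. Its restriction over $\Sigma\times\{\e^2\}$ is
$\Psi:E_\e\to\Sigma$, and this is independent of $\e$ by (F1).
\end{proof}


\section{Equivalence of the two fibrations}

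\subsection{Turning the tube into the sphere}

\begin{proposition}\label{p:turn}
Let $Y$ be a point or an open subset of $\Sigma$, let $X:=\Psi^{-1}(Y)$, and let
$0<\e<\e_0$ and $\delta>0$. Suppose that, at every $x\in X$ with $\rho(x)\le\e^2$, the
restrictions of $d\rho$ and $dg$ to $T_xX_{\Psi(x)}$ satisfy:
\begin{itemize}
\item[(t1)] no convex combination of them is zero;
\item[(t2)] they are linearly independent if $\rho(x)>\e^2-\delta$ and $g(x)<\delta$.
\end{itemize}
Then, for $0<\eta<\delta$, there is an isotopy from $T_{\e,\eta}\cap X$ to
$E_\e\cap X$ which preserves $\Psi$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of $(x,t,s)\in X\times\bR\times(0,\infty)$ such that
\begin{equation}\label{eq:family}
\rho(x)=\e^2-s\cos^2t,\qquad g(x)=\eta\cos^2t+s\sin^2t .
\end{equation}
With $\theta=\Psi(x)$ and $t$ held fixed, the linearisation of these equations is
\[
T_xX_\theta\times\bR\to\bR^2,\qquad
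(v,\sigma)\mapsto\bigl(d\rho(v)+\sigma\cos^2t,\ dg(v)-\sigma\sin^2t\bigr).
\]
A covector which annihilates its image is a multiple of $(\sin^2t,\cos^2t)$, as one
sees by taking $v=0$, and is therefore zero by (t1). So the linearisation is onto.
Hence $Z$ is a manifold and $f:=(\Psi,t):Z\to Y\times\bR$ is a submersion.

If $s<\delta$, then $\rho>\e^2-\delta$ and $g<\delta$. By (t2) the linearisation is
then onto already for $\sigma=0$, which gives (e2). If $s\ge c$, then
$\rho\le\e^2$, $g\ge\min(\eta,c)$ and $s\le\e^2+g$, so \eqref{eq:compact} gives (e1).
By Lemma \ref{l:ehr} and (F1), there is a smooth family of diffeomorphisms
$Z_0\to Z_t$ which preserve $\Psi$, where $Z_t$ denotes the slice of $Z$ at $t$.

The projection to $X$ embeds each $Z_t$, because $s=\e^2-\rho+g-\eta\cos^2t$ is a
smooth function of $x$. By \eqref{eq:family}, the image is $T_{\e,\eta}\cap X$ for
$t=0$ and $E_\e\cap X$ for $t=\pi/2$.
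\end{proof}

Over a single point, (t1) and (t2) hold automatically. We thus obtain
\cite[Theorem 4.6]{ART2}, with a first assertion which needs neither a regularity
condition nor the existence of the fibrations.

\begin{theorem}\label{t:fibre}
For any $\theta\in\Sigma$ and $0<\eta\ll\e\ll1$, the manifolds
$T_{\e,\eta}\cap X_\theta$ and $E_\e\cap X_\theta$ are isotopic in $X_\theta$. If $G$
has Milnor-Hamm tube and sphere fibrations, then for $0<\eta\ll\e\ll1$ the empty tube
fibration and the sphere fibration:
\begin{itemize}
\item[(a)] have isotopic fibres over each connected component of $\Sigma$;
\item[(b)] are equivalent over each contractible component of $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Proposition \ref{p:turn} to $Y=\{\theta\}$. The set $X_\theta$ is
semianalytic, and on it $g$ coincides with the analytic function
$\langle G,\theta\rangle$.

\smallskip\noindent
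\emph{Step 1: condition} (t1). The pairs $(x,\lambda)\in X_\theta\times[0,1]$ such
that $\lambda\,d\rho+(1-\lambda)\,dg$ vanishes on $T_xX_\theta$ form a semianalytic
set, defined by Jacobian minors. If (t1) failed for arbitrarily small $\e$, curve
selection would give an analytic arc $(x(u),\lambda(u))$ with $x(0)=0$ which lies in
this set for small $u>0$. The analytic functions $\rho(x(u))$ and
$\langle G(x(u)),\theta\rangle$ vanish at $0$ and are positive for small $u>0$, so
both have positive derivative for small $u>0$. But a convex combination of these
derivatives is zero, a contradiction.

\smallskip\noindent
\emph{Step 2: condition} (t2). The set $\Gamma$ of critical values of
$(\rho,g):X_\theta\to\bR\times(0,\infty)$ is bounded and subanalytic in $\bR^2$, being
the analytic image of a relatively compact semianalytic set. By Sard's theorem
$\dim\Gamma\le1$. By (F2), $\overline\Gamma$ meets the axis $\bR\times\{0\}$ in
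finitely many points. Hence $(\e^2,0)\notin\overline\Gamma$ for all small $\e>0$,
which gives (t2) for some $\delta>0$. This proves the first assertion.

\smallskip
Now choose one point $\theta$ in each of the finitely many components of $\Sigma$,
and take $\e$ and then $\eta$ small enough for all of them. Two fibres of a locally
trivial fibration over the same component are isotopic, by trivialising along a
path. This gives (a). Over a contractible component both fibrations are trivial by
(F1), with diffeomorphic fibres, which gives (b).
\end{proof}

\subsection{Milnor vector fields}\label{ss:field}

A \emph{Milnor vector field} is a smooth vector field $\nu$ on $W$, for some small
$\e_0$, such that $d\Psi(\nu)=0$, $d\rho(\nu)>0$ and $dg(\nu)>0$. The following
criterion is the tool by which Theorem \ref{t:fibre} is proved in \cite{ART2}. We
did not need it, but it is of independent use. Under \eqref{eq:main} it is a case of
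Proposition \ref{p:turn}. Without \eqref{eq:main}, the passage from the part
$g>\eta$ of the sphere to all of $E_\e$ needs an argument, which is not spelled out
in \cite{ART2}. We supply it by the classical monotone union method, cf. \cite{Br}.

\begin{theorem}[{\cite[Theorem 4.3]{ART2}}]\label{t:field}
If $G$ has Milnor-Hamm tube and sphere fibrations and a Milnor vector field $\nu$,
then the empty tube fibration and the sphere fibration are equivalent.
\end{theorem}

\begin{proof}
Evaluating on $\nu$ gives (t1) for $Y=\Sigma$. If \eqref{eq:main} holds, then so
does (t2), as in the proof of Theorem \ref{t:exist}, and Proposition \ref{p:turn}
concludes. The general case takes two steps.

\smallskip\noindent
\emph{Step 1.} Normalise $\nu$ by $dg(\nu)=1$. By \eqref{eq:compact}, an integral
curve through a point of $W\cap\{\rho\le\e^2\}$ crosses $E_\e$ exactly once,
transversally, and is defined backwards until $g$ tends to $0$. Sending $x$ to this
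crossing point and to $g(x)$ identifies the total space of \eqref{eq:tube}, over
$\Sigma\times(0,\eta_0)$, with
\[
N:=\{(e,\eta)\in E_\e\times(0,\eta_0)\mid g(e)>\eta\}.
\]
In particular $T_{\e,\eta}$ is equivalent to $E^\eta:=E_\e\cap\{g>\eta\}$.

By (F1), the field $\partial_\eta$ on $\Sigma\times(0,\eta_0)$ has a lift to $N$
whose integral curves are defined over all of $(0,\eta_0)$. This property is kept
when the lift is modified on a compact set. Given $\eta'<\eta$ and a compact
$L\subset E^\eta$, use a cut-off function to make the lift equal to
$(0,\partial_\eta)$ near $L\times[\eta',\eta]\subset N$. Its flow then yields a
diffeomorphism $E^\eta\to E^{\eta'}$ over $\Sigma$ which fixes $L$ pointwise.

\smallskip\noindent
\emph{Step 2.} Let $\eta=\eta_1>\eta_2>\cdots$ tend to $0$. Choose increasing
sequences of compact sets $A_n\subset E^{\eta}$ and $C_n\subset E^{\eta_n}$ whose
interiors cover $E^\eta$ and $E_\e$ respectively. Define
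$h_n:E^\eta\to E^{\eta_n}$ by $h_1=\mathrm{id}$ and $h_{n+1}=k_n\circ h_n$, where
$k_n:E^{\eta_n}\to E^{\eta_{n+1}}$ is given by Step 1 for $L=h_n(A_n)\cup C_n$. For
$j\ge n$ we have $h_j=h_n$ on $A_n$ and $h_j^{-1}=h_n^{-1}$ on $C_n$. So the limits
of $h_j$ and $h_j^{-1}$ are mutually inverse diffeomorphisms over $\Sigma$ between
$E^\eta$ and $E_\e$.
\end{proof}


\section{A map without Milnor vector field}\label{s:example}

One might hope to deduce Theorem \ref{t:fibre} from Theorem \ref{t:field}. Indeed,
the existence of a Milnor vector field for $\rho$-regular $\Psi$ is asserted in
\cite[Lemma 5.2]{CSS} and in \cite{CM}, where this condition is called
$d$-regularity; in \cite{ART2} it is left as an open problem. The assertion is
false, so that the bound on $\e$ in Step 1 of the proof of Theorem \ref{t:fibre}
cannot in general be taken independent of $\theta$.

\begin{example}\label{ex}
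On $\bR^3$ put $w=x+z$ and $u=y-x^2$, and let
\[
G(x,y,z)=(xq,\,yq),\qquad q=w\,(w^4+u^2+x^6).
\]
Then $V_G=\{w=0\}\cup\{x=y=0\}$. Write $r=\sqrt{x^2+y^2}$. Outside $V_G$ we have
$\Psi=\pm(x,y)/r$ and $g=\pm rq$, with the sign of $w$. So $\Psi$ is a submersion,
and the tangent planes of its fibres are spanned by $\partial_z$ and
$R=x\partial_x+y\partial_y+z\partial_z$. In this basis,
\begin{equation}\label{eq:ex}
d\rho=2\,(z,\ \rho),\qquad dg=\pm r\,(q_z,\ q+Rq),
\end{equation}
where
\[
q_z=5w^4+u^2+x^6,\qquad q+Rq=w\,(6w^4+4u^2-2ux^2+8x^6).
\]

\smallskip\noindent
\emph{The hypotheses of Theorem \ref{t:exist} hold.} Outside $V_G$ we have $\rho>0$
and $q_z>0$, so $\Psi$ is $\rho$-regular and $\Sing G\subset V_G$. At the points
$(0,0,z)$ with $z\ne0$ the map $G$ vanishes and is a submersion, so the image of
every ball centred at $0$ is a neighbourhood of $0$. Thus $G$ is nice and
$\Disc G=\{0\}$. By \eqref{eq:ex}, outside $V_G$ the Milnor set is the zero set of
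the polynomial
\[
D:=\rho\,q_z-z\,(q+Rq).
\]
We have $D=\rho\,(u^2+x^6)$ on $\{w=0\}$ and $D=-z^6$ on the $z$-axis. Hence $D$ has
no zero on $V_G\m\{0\}$, and \eqref{eq:main} holds.

\smallskip\noindent
\emph{There is no Milnor vector field.} At the point
$(x,y,z)=\bigl(t,\,(1+a^2)t^2,\,(a-1)t\bigr)$ we have $w=at$ and $u=a^2t^2$, and
therefore
\[
D=2a^3\,(-1+7a-a^2-2a^3)\,t^6+O(t^8).
\]
For small $t>0$ this is negative at $a=1/10$ and positive at $a=1/2$, so it vanishes
for some $a$ in between. At that point $w>0$, $r>0$ and $z<0$. By \eqref{eq:ex}, on
the tangent plane of the fibre of $\Psi$ we get $dg=c\,d\rho$ with
$c=rq_z/(2z)<0$. No vector of this plane makes both $d\rho$ and $dg$ positive, and
these points tend to the origin as $t\to0$.
\end{example}

\begin{remark}
Dropping the signs does not help: no continuous field $\nu$ tangent to the fibres of
$\Psi$ is transversal to all the spheres and all the tubes. Otherwise
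$dg(\nu)/d\rho(\nu)$ would have constant sign on the connected set $W\cap\{w>0\}$.
But $D$ changes sign along each small quarter circle
$\{x=0,\ y,z\ge0,\ \rho=\mathrm{const}\}$, and at a zero on it we have $c>0$.
Example \ref{ex} concerns only the vector field; we do not claim that its two
fibrations are inequivalent.
\end{remark}


\end{document}
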